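\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\bK}{\mathbf K}
\newcommand{\bk}{\mathbf k}
\newcommand{\bF}{\mathbf F}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\dcl}{dcl}

\begin{document}

\title{Expansions of a $p$-adic field that are definable in a subfield}
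\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the expansions of a finite extension $K$ of $\Q_p$ by sets that are semialgebraic over $\Q_p$. We prove that each of them is interdefinable with $(K,+,\cdot,L)$ for a unique field $L$ between $\Q_p$ and $K$. This is the $p$-adic counterpart of Marker's theorem on semialgebraic expansions of $\C$. In addition, we prove that an expansion of $K$ definable in a $P$-minimal expansion of a $p$-adic subfield is either $P$-minimal or defines a proper subfield, and that a $\Q_p$-subanalytic expansion which defines no proper subfield is $K$-subanalytic. We also show that the classification fails in elementary extensions.
\end{abstract}

\maketitle

\section{Introduction}

Only in a few cases do we know all the structures that lie between a classical structure and a natural expansion of it. An early example is due to Marker \cite{Mar}, who showed that there is nothing strictly between the complex field and its expansion by $\R$. Haskell and Macpherson \cite{HM98} proved the same for an algebraically closed field and its expansion by a valuation. More recently, Conant \cite{Con} proved it for $(\Z,+)$ and $(\Z,+,<)$, and Alouf and d'Elb\'ee \cite{AdE} for $(\Z,+)$ and its expansion by a $p$-adic valuation. Peterzil and Starchenko extended Marker's theorem to all o-minimal structures, by developing complex analysis in that setting.

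\begin{fact}[\cite{Mar}, \cite{PS}]\label{fact:MPS}
Let $\cR$ be an o-minimal expansion of a real closed field $R$. Every proper expansion of the field $R(\sqrt{-1})$ which is definable in $\cR$ defines $R$.
\end{fact}

Here, and throughout, definable means definable with parameters. Two structures with the same universe are \emph{interdefinable} if they have the same definable sets.

Less is known over the $p$-adic numbers. Pillay \cite{Pil} proved that an infinite field definable in $\Q_p$ is definably isomorphic to a finite extension of $\Q_p$, and Halevi, Hasson and Peterzil \cite{HHP} proved the same for interpretable fields. These results identify the field, but not the additional structure that it may carry. Work on intermediate $p$-adic structures, such as Leenknegt's \cite{Lee}, has dealt with reducts of the field. We know of no earlier answer to the $p$-adic form of Marker's problem, even for a quadratic extension. In this paper we solve it for all finite extensions.

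\begin{defn}
A \textbf{$p$-adic field} is a finite extension of $\Q_p$. Let $k\subseteq K$ be $p$-adic fields, and identify $K$ with $k^d$ by choosing a basis.
\begin{enumerate}
\item An expansion $\cK$ of the field $K$ is \textbf{definable in} an expansion $\cR$ of the field $k$ if all of its definable sets are definable in $\cR$.
\item A subset of $K^n$ is \textbf{$k$-semialgebraic} if it is definable in the field $k$, or equivalently in $(K,+,\cdot,k)$. It is \textbf{$k$-subanalytic} if it is definable in $k_\an$, the expansion of $k$ by all restricted analytic functions.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:semialg}
Let $K$ be a $p$-adic field, and let $\cK$ be an expansion of the field $K$ by $\Q_p$-semialgebraic sets. Then there is a unique field $L$, with $\Q_p\subseteq L\subseteq K$, such that $\cK$ is interdefinable with $(K,+,\cdot,L)$.
\end{thm}

So the intermediate structures satisfy a Galois correspondence. Combined with \cite{HHP}, this describes every structure interpretable in $\Q_p$ that expands a field.

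\begin{cor}\label{cor:interp}
Every expansion of an infinite field which is interpretable in $\Q_p$ is, up to isomorphism, interdefinable with a pair $(K,+,\cdot,L)$ of $p$-adic fields.
\end{cor}

\begin{cor}\label{cor:decide}
Write $K=\Q_p(\alpha)$, where the minimal polynomial of $\alpha$ over $\Q_p$ has rational coefficients, and use the powers of $\alpha$ as a basis. Given a formula without parameters that defines a subset $X$ of $\Q_p^{dn}=K^n$, one can decide whether $X$ is $K$-semialgebraic.
\end{cor}

We now turn to the full strength of Fact~\ref{fact:MPS}. The $p$-adic analogue of o-minimality was introduced by Haskell and Macpherson \cite{HM97}: an expansion of a $p$-adic field is \emph{$P$-minimal} if, in every model of its theory, every definable subset of the line is semialgebraic. The main example is $k_\an$ \cite{DHM}. The literal translation of Fact~\ref{fact:MPS} is false, as $K_\an$ is a proper expansion of $K$, definable in $(\Q_p)_\an$, which defines no proper subfield. What holds is the following.

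\begin{thm}\label{thm:Pmin}
Let $k\subseteq K$ be $p$-adic fields, let $\cR$ be a $P$-minimal expansion of $k$, and let $\cK$ be an expansion of the field $K$ which is definable in $\cR$. Then $\cK$ has a smallest definable subfield $L$, which contains $k$, and the structure induced on $L$ is $P$-minimal. In particular, either $\cK$ defines a proper subfield of $K$, or $\cK$ is $P$-minimal.
\end{thm}

The closest earlier result is a theorem of Simon and Walsberg \cite{SW}, that a dp-minimal expansion of $K$ defines no new subsets of $K$ itself. Theorem~\ref{thm:Pmin} does not assume that $\cK$ is dp-minimal, and its conclusion holds in all elementary extensions. In the subanalytic case we can say more: $K$-analytic functions account for all expansions that define no proper subfield.

\begin{thm}\label{thm:suban}
Let $K$ be a $p$-adic field, let $\cK$ be an expansion of the field $K$ by $\Q_p$-subanalytic sets, and let $L$ be its smallest definable subfield. Then every set definable in $\cK$ is $L$-subanalytic. If $\cK$ expands $K_\an$, then $\cK$ is interdefinable with $(K_\an,L)$.
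\end{thm}

The two classifications have a consequence that does not mention expansions.

\begin{cor}\label{cor:compositum}
Let $L_1,L_2\subseteq K$ be $p$-adic fields. If $X\subseteq K^n$ is both $L_1$-semialgebraic and $L_2$-semialgebraic, then it is semialgebraic over the compositum $L_1L_2$. The same holds for subanalytic sets.
\end{cor}

The main difficulty can be seen in the sets $\Z_p+p^n\cO_K$. Each of them is a finite union of balls, so it is $K$-semialgebraic, but together they define $\Q_p$. We therefore work with unary sets in a saturated model and take their standard parts, a method also used in \cite{SW,Wal}. From a unary set which is not semialgebraic we obtain a linear subspace by taking repeated tangent cones. This is Federer's dimension reduction argument \cite{Fed}, applied to $p$-adic cones like those of Cluckers, Comte and Loeser \cite{CCL}. To pass from the subspace to a definable subfield we adapt two techniques from \cite[Section 5]{AdE}: cutting out a subgroup by intersections, and quantifying over all the parameters for which a formula defines a subgroup. Sets of higher arity are then treated by moving a type onto a $k$-line.

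Theorem~\ref{thm:semialg} is no longer true if $(K,\Q_p)$ is replaced by a proper elementary extension, see Proposition~\ref{prop:counter}.

\section{Notation and basic properties of types}

We fix $p$-adic fields $k\subseteq K$ and a $P$-minimal expansion $\cR$ of $k$, with constants for all the elements of $k$. By a \emph{$K$-structure} we mean an expansion of the field $K$ which is definable in $\cR$ and has constants for all the elements of $K$. We fix a $K$-structure $\cK$.

Let $\cR^*$ be a monster model of $Th(\cR)$, with universe $\bk$. It gives elementary extensions $\bK=\bk^d$ of $K$ and $\cK^*$ of $\cK$. For a set $D$ definable in $\cR$, we write $D^*$ for its extension. A \emph{model} is a small elementary substructure $M$ of $\cR^*$. The set $K_M=M^d$ is then the universe of an elementary substructure of $\cK^*$.

Let $v$ be the valuation of $K$, with $v(K^\times)=\Z$. It is definable in the field $K$. Let $q$ be the size of the residue field, and write $v(k^\times)=e\Z$, $\Gamma=v(\bK^\times)$ and $\Gamma_M=v(K_M^\times)$. For $\gamma\in\Gamma$ we have the \emph{ball} and the \emph{sphere}
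\[
B(a,\gamma)=\{x: v(x-a)\geq\gamma\},\qquad S(a,\gamma)=\{x:v(x-a)=\gamma\}.
\]
Every ball is the disjoint union of $q$ balls of radius $\gamma+1$, its \emph{children}.

An element $x\in\bK$ is \emph{finite} if $v(x)\geq -n$ for some $n\in\N$, and \emph{infinitesimal} if $v(x)\geq n$ for all $n\in\N$. Let $\mu$ be the set of infinitesimals. For finite $x$, the \emph{standard part} $\st(x)$ is the unique element of $K\cap(x+\mu)$.

A set in $\bk$ or in $\bK$ is \emph{semialgebraic} if it is definable in that field, and a \emph{field type} is a type in the language of rings. Below, $(F,\bF)$ stands for either $(k,\bk)$ or $(K,\bK)$. We write $P_N$ for the group of nonzero $N$-th powers. The group $P_N(F)$ is open and of finite index in $F^\times$, and $\bigcap_N P_N(F)=\{1\}$. Hence
\begin{equation}\label{eq:powers}
\text{an element of $\bF$ of valuation $0$ lies in every $P_N(\bF)$ if and only if it lies in $1+\mu$.}
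\end{equation}

\begin{fact}[\cite{Mac}, \cite{PR}]\label{fact:QE}
Let $F\subseteq A\prec\bF$. Every subset of $\bF^n$ which is semialgebraic over $A$ is a boolean combination of sets $\{x:f(x)\in P_N\}$, with $f\in A[x]$ and with a single $N$. This $N$ may be replaced by any of its multiples.
\end{fact}

\begin{lem}\label{lem:basic}
Let $Y\subseteq\bF$ be semialgebraic.
\begin{enumerate}
\item $Y$ is the union of its interior and a finite set.
\item All but finitely many $s\in F$ lie in a ball $D$ of $F$ such that $D^*$ is contained in $Y$ or disjoint from $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $Y$ as in Fact~\ref{fact:QE}, using nonzero polynomials $f$. Away from their roots, membership in $Y$ is locally constant, which gives (1). For (2), write each $f$ as a scalar multiple of a polynomial $f_0$ whose coefficients have minimal valuation $0$. If $s\in F$ is not a root of any of the nonzero polynomials $\st(f_0)$, then $f(x)/f(s)\in 1+\mu$ for all $x\in\bF\cap(s+\mu)$. So membership in $Y$ is constant on $\bF\cap (s+\mu)$, and (2) follows by saturation.
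\end{proof}

The next lemma is well known.

\begin{lem}\label{lem:acl}
In $\cK^*$, every element of a finite set definable over $A$ is definable over $A$.
\end{lem}
\begin{proof}
Let $S$ be the finite set of realizations of an algebraic type over $A$, and let $m$ be its mean. Suppose that $|S|\geq 2$. The elements $x-m$, for $x\in S$, have the same type over $A$. So they are nonzero, have the same valuation, and lie in the same coset of each $P_N$. By \eqref{eq:powers}, their ratios lie in $1+\mu$. But then their sum is not $0$, a contradiction.
\end{proof}

\begin{defn}
Let $M$ be a model. An element $x\in\bK$ has \textbf{new value} over $M$ if $x\neq0$ and $v(x)\notin\Gamma_M$. For $a\in K_M$ we put
\[
\Sigma(a,M)=\bK\setminus\bigcup_{\gamma\in\Gamma_M}S(a,\gamma)=\{a\}\cup\{x: x-a\text{ has new value over }M\}.
\]
\end{defn}

As $\Z\subseteq\Gamma_M$, adding an integer to an element of $\Gamma\setminus\Gamma_M$ does not change its cut in $\Gamma_M$.

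\begin{lem}\label{lem:leading}
Let $M$ be a model, and let $A=M$ if $F=k$ and $A=K_M$ if $F=K$. Suppose that $t,t'\in\bF$ have new values over $M$, and that $v(t)$ and $v(t')$ have the same cut in $\Gamma_M$. If $t'/t\in P_N(\bF)$, then $f(t')/f(t)\in P_N(\bF)$ for every nonzero $f\in A[T]$. In particular, if $t'/t\in P_N(\bF)$ for all $N$, then $t$ and $t'$ have the same field type over $A$.
\end{lem}
\begin{proof}
Write $f=\sum_i c_iT^i$. The group $\Gamma_M$ is a pure subgroup of $\Gamma$. So for $i\neq j$ with $c_ic_j\neq0$, the element $v(c_it^i)-v(c_jt^j)$ is not in $\Gamma_M$, and in particular it is not an integer. Its sign depends only on the cut of $v(t)$. Hence there is a single $j$ such that $f(t)\in c_jt^j(1+\mu)$ and $f(t')\in c_jt'^j(1+\mu)$. Now use \eqref{eq:powers} and Fact~\ref{fact:QE}.
\end{proof}

\begin{lem}\label{lem:types}\leavevmode
\begin{enumerate}
\item For every formula $\phi(u,y)$ of $\cR$ with $|u|=1$ there is an $N$ with the following property. If $M$ is a model, $b$ is a tuple from $M$, $t\in\bk$ has new value over $M$, and $\lambda\in P_N(k)$, then $\phi(t,b)\leftrightarrow\phi(\lambda t,b)$.
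\item Let $x\in\bK$ have new value over $M$. Then all the elements of $x(1+\mu)$ have the same field type over $K_M$. One of them has the form $ct$, where $c\in K^\times$ and $t\in\bk$ has new value over $M$.
\item Let $x,x'\in\bK$ have new values over $M$ and the same field type over $K_M$. Then there is an automorphism $\sigma$ of $\cR^*$ over $M$ such that $\sigma(x')\in x(1+\mu)$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove (1). By $P$-minimality and compactness there is an $N$ such that every set $\phi(\bk,b)$ is a boolean combination of sets $\{u:f(u)\in P_N\}$. If $b$ is in $M$, the polynomials may be taken over $M$. Apply Lemma~\ref{lem:leading}.

We prove (2). The first statement follows from Lemma~\ref{lem:leading}. For the second, choose $t\in\bk$ with $0\leq v(x/t)<e$, and let $c=\st(x/t)$.

We prove (3). The cosets of $P_N(\bK)$ have representatives in $K$, so $z=x'/x$ lies in every $P_N(\bK)$. In particular $v(z)\in Ne\Gamma=v(P_N(\bk))$ for all $N$. By saturation there is $u\in\bigcap_NP_N(\bk)$ with $v(u)=v(z)$, and by \eqref{eq:powers} we have $z\in u(1+\mu)$. Take $c,t$ as in (2). Then $x'\in c\,tu\,(1+\mu)$. As $v(x)$ and $v(x')$ have the same cut in $\Gamma_M$, so do $v(t)$ and $v(tu)$. By Lemma~\ref{lem:leading} and $P$-minimality, $t$ and $tu$ have the same type over $M$ in $\cR^*$. Any automorphism over $M$ that sends $tu$ to $t$ is as required.
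\end{proof}

\section{Limit sets and definable subfields}

For $X\subseteq\bK$ definable in $\cR^*$, let $\st X$ be the set of standard parts of the finite elements of $X$. A ball $D$ of $K$ meets $\st X$ if and only if $D^*$ meets $X$. By saturation, $\st X$ is closed. We put
\[
\partial X=\st X\cap\st(\bK\setminus X).
\]

\begin{defn}
A \textbf{limit set} is a set $\st X$, where $X\subseteq\bK$ is definable in $\cK^*$. It is \textbf{thin} if it is contained in $\partial Y$ for some $Y\subseteq \bK$ definable in $\cK^*$. A set $Z\subseteq K$ is a \textbf{cone} if there is an $N$ such that $\lambda Z=Z$ for all $\lambda\in P_N(k)$.
\end{defn}

\begin{lem}\label{lem:limit}\leavevmode
\begin{enumerate}
\item Limit sets are closed under finite intersections and under multiplication by elements of $K^\times$. In particular, $\partial X$ is a thin limit set whenever $X$ is definable in $\cK^*$.
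\item $K$ is not thin.
\item If $X\subseteq \bK$ is definable over a model $M$, and $t\in\bk$ has new value over $M$, then $\st(t^{-1}X)$ and $\partial(t^{-1}X)$ are cones.
\end{enumerate}
\end{lem}
\begin{proof}
We prove (1). Closure under multiplication is clear. Let $Z=\st X\cap\st Y$. For each $z\in Z$ choose $x_z\in X$ and $y_z\in Y$ with standard part $z$. By saturation there is $\gamma\in\Gamma$, larger than every integer, such that $\gamma\leq v(x_z-y_z)$ for all $z\in Z$. Then $Z$ is the standard part of $\{x\in X: B(x,\gamma)\cap Y\neq\emptyset\}$.

We prove (2). A \emph{box} is a product of balls of $k$. It is enough to show that for every definable $X\subseteq\bk^m$, every box $W\subseteq k^m$ contains a box $U$ such that $U^*$ is contained in $X$ or disjoint from $X$. Indeed, for $m=d$, such a $U$ is disjoint from $\partial X$.

We use induction on $m$, the case $m=0$ being trivial. Write $W=W'\times W''$, with $W''$ a ball. As $D$ ranges over the balls contained in $W''$, the definable sets
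\[
\{x:D^*\subseteq X_x\}\quad\text{and}\quad\{x:D^*\cap X_x=\emptyset\}
\]
cover $\bk^{m-1}$, by $P$-minimality and Lemma~\ref{lem:basic}(2). By saturation, finitely many of them cover it. Applying the induction hypothesis to each in turn, we find a box $U'\subseteq W'$ such that $U'^*$ is contained in one of them. For the corresponding $D$, take $U=U'\times D$.

We prove (3). An element $s\in K$ lies in $\st(t^{-1}X)$ if and only if, for every $n\in\N$, the set $X$ meets $t\cdot B(s,n)$. As $s$ and $n$ vary, these conditions on $t$ are instances of a single formula, with parameters in $M$. Let $N$ be given by Lemma~\ref{lem:types}(1) for this formula. Then for $\lambda\in P_N(k)$ we have $\st(t^{-1}X)=\st((\lambda t)^{-1}X)=\lambda^{-1}\st(t^{-1}X)$. The same applies to $\bK\setminus X$, and an intersection of two cones is a cone.
\end{proof}

\begin{lem}\label{lem:blowup}
Let $Z$ be a thin limit set which is a cone, let $V\subseteq K$ be a $k$-subspace with $Z+V=Z$, and let $a\in Z$. Then there is a nonempty thin limit set $Z'$ which is a cone and satisfies $Z'+V+ka=Z'$.
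\end{lem}
\begin{proof}
Write $Z=\st Y\subseteq\partial X$, with $X$ and $Y$ definable over a model $M$. Fix a nonprincipal ultrafilter on $\N$, and let $t\in\bk$ realize the limit of the types $tp(p^i/M)$ along it. Then $t$ has new value over $M$. Put
\[
Z'=\st\big(t^{-1}(Y-a)\big),\qquad Z_i=p^{-i}(Z-a).
\]
The set $Z'$ is a limit set, and it is a cone by Lemma~\ref{lem:limit}(3). By the choice of $t$, for every ball $D$ of $K$,
\begin{equation}\label{eq:ulim}
D\cap Z'\neq\emptyset\iff D\cap Z_i\neq\emptyset\text{ for almost all }i,
\end{equation}
where ``almost all'' refers to the ultrafilter. The same holds with $X$ or $\bK\setminus X$ in place of $Y$. As standard parts are closed, it follows that $Z'\subseteq\partial(t^{-1}(X-a))$, so $Z'$ is thin. Also $0\in Z'$, as $0\in Z_i$ for all $i$.

We have $Z_i+V=Z_i$ for all $i$, so $Z'+V=Z'$ by \eqref{eq:ulim}. Finally, let $c\in k$ and $\lambda_i=1+p^ic$. Since $Z$ is a cone, $\lambda_iZ=Z$ for all large $i$, and then
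\[
\lambda_iZ_i=p^{-i}(Z-\lambda_ia)=Z_i-ca.
\]
For a fixed ball $D$ we have $\lambda_iD=D$ for all large $i$. So, for large $i$, the ball $D$ meets $Z_i$ if and only if it meets $Z_i-ca$. By \eqref{eq:ulim}, $Z'=Z'-ca$.
\end{proof}

\begin{lem}\label{lem:subfield}
Suppose that some thin limit set is a cone and contains a nonzero element. Then some field $L$ with $k\subseteq L\subsetneq K$ is a limit set.
\end{lem}
\begin{proof}
Start with this set $Z$ and with $V=\{0\}$. As long as $Z\not\subseteq V$, choose $a\in Z\setminus V$ and use Lemma~\ref{lem:blowup} to replace $(Z,V)$ by $(Z',V+ka)$. This takes at least one step and at most $d$ steps. At the end $Z$ is nonempty, contained in $V$, and invariant under $V$. So $Z=V$, and $V\neq K$ by Lemma~\ref{lem:limit}(2).

Among the nonzero $k$-subspaces which are limit sets, let $L$ have minimal dimension. Then $L\neq K$, and after multiplying by a scalar we may assume that $1\in L$. For nonzero $a\in L$, the subspace $L\cap a^{-1}L$ is a limit set containing $1$, so it equals $L$. Therefore $aL\subseteq L$. So $L$ is a $k$-subalgebra of $K$, hence a field.
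\end{proof}

A limit set is defined using parameters from $\bK$, so it is not clear that it is definable in $\cK$. For subfields this follows from the fact that there are only finitely many of them.

\begin{lem}\label{lem:rigid}
If a subfield $L$ of $K$ is a limit set, then $L$ is definable in $\cK$.
\end{lem}
\begin{proof}
A closed subring of $K$ that contains $1/p$ is a $\Q_p$-subalgebra, so it is one of the finitely many fields between $\Q_p$ and $K$. Hence there is a finite set $\mathcal D$ of balls of $K$ such that no other such ring meets exactly the same members of $\mathcal D$ as $L$. Say that $Y\subseteq\bK$ is \emph{$\gamma$-close} if:
\begin{itemize}
\item $Y$ meets $B(1/p,\gamma)$;
\item for all $x,y\in Y\cap B(0,-\gamma)$, the set $Y$ meets both $B(x-y,\gamma)$ and $B(xy,\gamma)$;
\item for each $D\in\mathcal D$, the set $Y$ meets $D^*$ if and only if $L$ meets $D$.
\end{itemize}
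Let $Y$ be definable. If $\st Y=L$, then $Y$ is $n$-close for every $n\in\Z$. Conversely, suppose that $Y$ is $\gamma$-close for some $\gamma$ larger than every integer. Then $\st Y$ is a closed subring containing $1/p$, and by the choice of $\mathcal D$ it equals $L$.

Write $L=\st\phi(\bK,b_0)$, where $\phi$ is a formula of $\cK$. Let $\delta(x)$ be the formula of $\cK$ expressing
\[
\forall\gamma\,\exists b\ \big(\phi(\,\cdot\,,b)\text{ is $\gamma$-close and meets }B(x,\gamma)\big).
\]
If $x\in L$ and $n\in\Z$, then $b_0$ is a witness for $\gamma=n$ in $\cK^*$, so there is also a witness in $\cK$. Hence $\cK\models\delta(x)$. If $x\in K$ and $\cK\models\delta(x)$, then $\cK^*\models\delta(x)$. Taking $\gamma$ larger than every integer, we get $b$ such that $x\in\st\phi(\bK,b)=L$. So $\delta$ defines $L$.
\end{proof}

\begin{prop}\label{prop:key}
Suppose that $\cK$ defines no proper subfield of $K$. Let $M$ be a model, let $a\in K_M$, and let $X\subseteq\bK$ be definable in $\cK^*$ over $K_M$. If $x,x'\in\Sigma(a,M)$ have the same field type over $K_M$, then $x\in X\iff x'\in X$.
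\end{prop}
\begin{proof}
We may assume that $a=0$ and that $x,x'$ have new values over $M$. Suppose that $x\in X$ and $x'\notin X$. Automorphisms of $\cR^*$ over $M$ preserve $X$. So by Lemma~\ref{lem:types}(2) and (3), we may assume that $x,x'\in ct(1+\mu)$, where $c\in K^\times$ and $t\in\bk$ has new value over $M$. Then $c\in\partial(t^{-1}X)$. By Lemma~\ref{lem:limit}, this set is a thin limit set and a cone. By Lemmas~\ref{lem:subfield} and~\ref{lem:rigid}, $\cK$ defines a proper subfield, a contradiction.
\end{proof}

\section{$P$-minimality}

\subsection{Preliminaries}

Proposition~\ref{prop:key} says nothing about the types given by a chain of balls with no common point in $K_M$. We show that, since the residue field is finite, these types can be ignored.

Let $\mathcal T$ be a set of balls which is \emph{upward closed}, meaning that a ball which contains a member of $\mathcal T$ is in $\mathcal T$. A ball is \emph{branching} if at least two of its children are in $\mathcal T$.

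\begin{lem}\label{lem:tree}
Let $\mathcal T$ be an upward closed set of balls of $\bK$, definable in $\cR^*$, and let $N\in\N$. Suppose that every point lies in at most $N$ branching balls. Then there is a nonempty set $C$ of at most $q^N$ points which meets every member of $\mathcal T$.
\end{lem}
\begin{proof}
For a given formula defining $\mathcal T$, this is a first order statement. So it is enough to prove it for sets of balls of $K$. We may assume that $\mathcal T\neq\emptyset$.

Suppose that $\mathcal T$ has $r\geq2$ pairwise disjoint members. The smallest ball containing them is branching, and one of its children contains at least $r/q$ of them. If $r>q^N$, then repeating this gives a chain of $N+1$ branching balls, which is impossible. So we may choose pairwise disjoint $D_1,\dots,D_r\in\mathcal T$ with $r$ as large as possible, and $r\leq q^N$.

By maximality, the members of $\mathcal T$ contained in $D_i$ form a chain. Balls are compact, so these members have a common point $c_i$. Again by maximality, every $D\in\mathcal T$ meets some $D_i$. Then $D$ contains $D_i$ or is contained in it, and in both cases $c_i\in D$.
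\end{proof}

\begin{lem}\label{lem:cover}
Let $\cK_0$ be a $K$-structure, let $n\geq0$, and let $X\subseteq\bK\times\bK^n$ be definable in $\cR^*$. Call a semialgebraic set $Z\subseteq\bK$ \emph{good} if $X\cap(Z\times\bK^n)$ is definable in $\cK_0^*$. Suppose that for every $a\in\bK$ there is a model $M$, with $a\in K_M$, such that $\Sigma(a,M)$ is contained in a good set. Then $X$ is definable in $\cK_0^*$.
\end{lem}
\begin{proof}
Finite unions and semialgebraic subsets of good sets are good. By saturation, for each $a$ there is a finite set $E_a\subseteq\Gamma$ such that
\[
Z_a=\bK\setminus\bigcup_{\gamma\in E_a}S(a,\gamma)
\]
is good. Given a bound on $|E_a|$ and a formula of $\cK_0$ that is to witness goodness, the set of $a$ for which such an $E_a$ exists is definable. So, by saturation again, there are $N\in\N$ and a single formula $\psi$ of $\cK_0$ with the following property: for each $a$ we can choose $E_a$ so that $|E_a|\leq N$ and $X$ agrees with an instance of $\psi$ on $Z_a\times\bK^n$.

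Let $\mathcal T$ be the set of balls $D$ such that $X$ agrees with no instance of $\psi$ on $D\times\bK^n$. It is definable and upward closed, and every ball not in $\mathcal T$ is good. Suppose that $B(a,\gamma)$ is branching. Then one of its children is in $\mathcal T$ and is contained in $S(a,\gamma)$, so $\gamma\in E_a$. Hence every point lies in at most $N$ branching balls. Let $C$ be given by Lemma~\ref{lem:tree}.

Let $x\in\bK$, and choose $c\in C$ with $\gamma=v(x-c)$ maximal. If $x\notin Z_c$, then $\gamma\in E_c$. The ball $B(x,\gamma+1)$ then contains no point of $C$, so it is good, and it is one of the $q-1$ balls that make up $S(c,\gamma)$. So $\bK$ is covered by the sets $Z_c$, for $c\in C$, together with finitely many good balls. Therefore $\bK$ is good.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Pmin}]
Let $L'$ be a subfield of $K$ definable in $\cK$. Then $L'\cap k$ is an infinite subfield of $k$ definable in $\cR$. By $P$-minimality it has nonempty interior, so it equals $k$. There are only finitely many fields between $k$ and $K$, so there is a smallest definable subfield $L$. The structure induced on $L$ is definable in $\cR$ and defines no proper subfield of $L$. Replacing $K$ by $L$, we may assume that $\cK$ defines no proper subfield.

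Let $X\subseteq\bK$ be definable in $\cK^*$. We must show that $X$ is semialgebraic. Let $a\in\bK$, and let $M$ be a model such that $K_M$ contains $a$ and the parameters of $X$. The sets $\Sigma(a,M)\cap X$ and $\Sigma(a,M)\setminus X$ are type-definable, and by Proposition~\ref{prop:key} no field type over $K_M$ is realized in both. By compactness there is a semialgebraic set $Y$ which agrees with $X$ on $\Sigma(a,M)$. By saturation, $X$ and $Y$ agree outside finitely many spheres $S(a,\gamma)$ with $\gamma\in\Gamma_M$. So the hypothesis of Lemma~\ref{lem:cover} holds, with $n=0$ and with $\cK_0$ the field $K$. Hence $X$ is semialgebraic.
\end{proof}

\section{The intermediate structures between $K$ and $(K,\Q_p)$}

\subsection{Preliminaries}

We prove a statement that covers both the semialgebraic and the subanalytic case.

\begin{defn}
A $K$-structure $\cK_0$ \textbf{lifts} $\cR$ if every subset of $k^n$ definable in $\cR$ has the form $G\cap k^n$, with $G\subseteq K^n$ definable in $\cK_0$.
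\end{defn}

\begin{lem}\label{lem:hull}
Suppose that $\cR$ has definable Skolem functions, and that $\cK_0$ is $P$-minimal and lifts $\cR$. Let $A\subseteq\bk$ be small, and let $M$ be its definable closure in $\cR^*$. Then $M$ is a model, and $K_M$ is the definable closure of $A$ in $\cK_0^*$.
\end{lem}
\begin{proof}
The set $M$ is a model because of the Skolem functions. As $K_M\prec\cK_0^*$, the set $K_M$ is definably closed. It remains to show that every $y\in M$ is definable over $A$ in $\cK_0^*$. Since $\cK_0$ lifts $\cR$, there is a set $G\subseteq\bK$, definable over $A$ in $\cK_0^*$, such that $G\cap\bk=\{y\}$. Then $y$ is not an interior point of $G$. By $P$-minimality and Lemma~\ref{lem:basic}(1), only finitely many points of $G$ are not interior. Now apply Lemma~\ref{lem:acl} to $\cK_0$.
\end{proof}

\begin{prop}\label{prop:general}
Suppose that $\cR$ has definable Skolem functions, that $\cK_0$ lifts $\cR$, and that $\cK$ expands $\cK_0$. Let $L$ be the smallest subfield definable in $\cK$. Then $\cK$ is interdefinable with $(\cK_0,L)$.
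\end{prop}
\begin{proof}
Suppose first that $L=K$. By Theorem~\ref{thm:Pmin}, $\cK$ is $P$-minimal, and hence so is $\cK_0$. We show, by induction on $n\geq1$, that every subset of $\bK^n$ definable in $\cK^*$ is definable in $\cK_0^*$. The result then follows, as $\cK\prec\cK^*$. The case $n=1$ is $P$-minimality.

Let $X\subseteq\bK\times\bK^n$ be definable in $\cK^*$. Let $a\in\bK$, and let $M$ be a model such that $K_M$ contains $a$ and the parameters of $X$.

\begin{claim*}
For every $x\in\Sigma(a,M)$ there is a set $Y\subseteq\bK\times\bK^n$, definable in $\cK_0^*$ over $K_M$, such that $X_x=Y_x$.
\end{claim*}
\begin{proof}[Proof of claim]
By the induction hypothesis, every fiber $X_u$ is definable in $\cK_0^*$. If $M'\supseteq M$ is a model and $u\in K_{M'}$, then the parameters may be taken in $K_{M'}$, as $K_{M'}\prec\cK^*$. This settles the case $x=a$.

Otherwise, by Lemma~\ref{lem:types}(2), there are $c\in K^\times$ and $t\in\bk$ such that $x'=a+ct$ has the same field type as $x$ over $K_M$. By $P$-minimality, $x$ and $x'$ have the same type over $K_M$ in $\cK^*$. Let $M'$ be the definable closure of $M\cup\{t\}$ in $\cR^*$. Then $X_{x'}$ is definable in $\cK_0^*$ over $K_{M'}$. By Lemma~\ref{lem:hull}, every element of $K_{M'}$ is definable in $\cK_0^*$ over $M\cup\{t\}$, and hence over $K_M\cup\{x'\}$. So $X_{x'}=Y_{x'}$ for some $Y$ definable in $\cK_0^*$ over $K_M$. This equality is part of the type of $x'$ over $K_M$ in $\cK^*$, so also $X_x=Y_x$.
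\end{proof}

For each $Y$ as in the claim, the set $\{u:X_u=Y_u\}$ is definable in $\cK^*$, so it is semialgebraic. It is good in the sense of Lemma~\ref{lem:cover}. These sets form a small family that covers $\Sigma(a,M)$, so by saturation finitely many of them cover it. By Lemma~\ref{lem:cover}, $X$ is definable in $\cK_0^*$. This completes the induction.

For general $L$, let $\cL$ and $\cL_0$ be the structures induced on $L$ by $\cK$ and by $(\cK_0,L)$ respectively. Then $\cL_0$ lifts $\cR$, and $\cL$ is an expansion of $\cL_0$ which defines no proper subfield. By the first case they are interdefinable. An $L$-linear bijection between $K$ and a power of $L$ is definable in $(K,+,\cdot,L)$, so $\cK$ and $(\cK_0,L)$ are interdefinable as well.
\end{proof}

\begin{lem}\label{lem:lift}
The field $K$ lifts the field $\Q_p$.
\end{lem}
\begin{proof}
By Fact~\ref{fact:QE}, it is enough to find for each $N$ a semialgebraic $H\subseteq K$ such that $H\cap\Q_p=P_N(\Q_p)$. Choose $m\geq1$ with $1+p^m\Z_p\subseteq P_N(\Q_p)$, and let $H=P_N(\Q_p)\cdot(1+p^m\cO_K)$. Then $H\cap\Q_p=P_N(\Q_p)$. The group $H$ has finite index in $K^\times$, so it is a finite union of cosets of some $P_j(K)$.
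\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:semialg}]
The field $\Q_p$ has definable Skolem functions \cite{vdD}. By Lemma~\ref{lem:lift} and Proposition~\ref{prop:general}, $\cK$ is interdefinable with $(K,+,\cdot,L)$, where $L$ is its smallest definable subfield.

For uniqueness, let $L'$ be any field between $\Q_p$ and $K$. The structure $(K,+,\cdot,L')$ is definable in the field $L'$. So by Theorem~\ref{thm:Pmin}, applied with $k=L'$, its smallest definable subfield is $L'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:interp}]
By \cite[Theorem 1]{HHP}, an infinite field interpretable in $\Q_p$ is definably isomorphic to a finite extension $K$ of $\Q_p$. This isomorphism carries the additional relations to $\Q_p$-semialgebraic sets. Apply Theorem~\ref{thm:semialg}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decide}]
By Theorem~\ref{thm:semialg}, exactly one of the following holds: some formula of the field $K$ has an instance that defines $X$, or some formula of $(K,+,\cdot,X)$ has an instance that defines a proper subfield. For a given formula, each of these statements is a sentence about $\Q_p$. The theory of $\Q_p$ is decidable \cite{AK}, so we may search through all formulas until one of the two cases is confirmed.
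\end{proof}

\section{Subanalytic expansions}

In this section $k=\Q_p$ and $\cR=(\Q_p)_\an$. Proposition~\ref{prop:general} will handle the expansions of $K_\an$. What remains is to show that adding the $K$-analytic functions to a structure does not create a new definable subfield. We do this by finding an automorphism.

\subsection{Preliminaries}

We use the following results. For their validity over finite extensions of $\Q_p$, see \cite[(3.31)]{DvdD} and \cite{Clu}.

\begin{fact}\label{fact:an}\leavevmode
\begin{enumerate}
\item \cite{DvdD} The structure $(\Q_p)_\an$ has definable Skolem functions. It eliminates quantifiers in the language with the field operations, inversion, the predicates $P_N$, and the restricted analytic functions.
\item \cite{DvdD} Every subanalytic subset of $\Z_p^2$ is semianalytic. That is, near each point of $\Z_p^2$ it is a finite union of sets defined by finitely many conditions $g=0$ and $g\in P_N$, with $g$ analytic.
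\item \cite{DHM} For every $p$-adic field $F$, the structure $F_\an$ is $P$-minimal.
\end{enumerate}
\end{fact}

In a $\Z_p$-basis of $\cO_K$, the coordinates of a restricted power series over $K$ are restricted power series over $\Q_p$. So $K_\an$ is definable in $\cR$. Every term in the language of Fact~\ref{fact:an}(1) extends to $K$, by using the same power series. Together with the proof of Lemma~\ref{lem:lift}, this shows that $K_\an$ lifts $\cR$.

\begin{lem}\label{lem:dense}
Let $\tau\in\bk$ be a nonzero infinitesimal, and let $M$ be its definable closure in $\cR^*$. Then the elements of $M$ which are algebraic over $\Q_p(\tau)$ are dense in $M$.
\end{lem}
\begin{proof}
Let $E\subseteq M$ be the field of all $g(\tau)$, where $g$ is a convergent Laurent series over $\Q_p$ with at most a pole at $0$. We first show that $M$ is algebraic over $E$. Let $a\in M$. Replacing $a$ by $1/a$ if necessary, we have $a=f(\tau)$ for a subanalytic $f:\Z_p\to\Z_p$. The graph of $f$ has empty interior, and conditions of the form $g\in P_N$ are open. So by Fact~\ref{fact:an}(2) there is a nonzero power series $G$, convergent near $(0,\st(a))$, such that $G(\tau,a)=0$. Dividing $G$ by a power of its first variable and applying Weierstrass preparation, we see that $a$ is algebraic over $E$.

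The multiples of $v(\tau)$ are cofinal in $v(E^\times)$, and therefore also in $v(M^\times)$. So, by truncating Laurent series, every element of $E$ is a limit in $M$ of elements of $\Q_p(\tau)$. Every $a\in M$ is a simple root of a monic polynomial over $E$. Continuity of simple roots is a first order property of $\Q_p$, so it holds in $M$. Hence every neighborhood of $a$ in $M$ contains a root of a monic polynomial over $\Q_p(\tau)$.
\end{proof}

\begin{lem}\label{lem:auto}
Suppose that $\cK$ is $P$-minimal. Let $M$ be a model, and let $\sigma$ be a field automorphism of $K_M$ whose restriction to a dense subfield $A_0$ is elementary in $\cK^*$. Then $\sigma$ is elementary in $\cK^*$.
\end{lem}
\begin{proof}
We work in the elementary substructure $K_M$. Let $A\supseteq A_0$ be a maximal set on which $\sigma$ is elementary, and let $a\in K_M$. Suppose that $a$ lies in $X=\phi(K_M,b)$, with $b$ from $A$. Write $X^\sigma=\phi(K_M,\sigma b)$. We show that $\sigma(a)\in X^\sigma$. This implies that $a\in A$, and so proves the lemma.

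Consider the balls $D=B(c,v(r))$ that contain $a$, with $c,r\in A_0$ and $r\neq0$. They form a neighborhood basis at $a$. As $\sigma$ is a field automorphism, their images $\sigma D=B(\sigma c,v(\sigma r))$ form a neighborhood basis at $\sigma(a)$. If $a$ is interior to $X$, then some such $D$ is contained in $X$, so $\sigma(a)\in\sigma D\subseteq X^\sigma$. Otherwise, $a$ lies in the set $X_0$ of points of $X$ that are not interior, which is finite and definable over $b$. Each $D$ meets $X_0$, so each $\sigma D$ meets the finite set $X_0^\sigma$. Hence $\sigma(a)\in X_0^\sigma\subseteq X^\sigma$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:suban}]
The second statement is Proposition~\ref{prop:general} with $\cK_0=K_\an$. For the first, we pass to the structure induced on $L$, and so we may assume that $L=K$. By Theorem~\ref{thm:Pmin}, $\cK$ is then $P$-minimal. Let $\cK'$ be the structure with all the relations of $\cK$ and of $K_\an$. By the second statement, it is enough to show that $\cK'$ defines no proper subfield.

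Suppose that it defines $L'\subsetneq K$, and choose $\omega\in K\setminus L'$. Let $\tau$ and $M$ be as in Lemma~\ref{lem:dense}, and put
\[
\tau'=\tau+\omega\tau^2.
\]
By Lemma~\ref{lem:types}(2), applied to the model $\Q_p$, the elements $\tau$ and $\tau'$ have the same field type over $K$. By $P$-minimality, they have the same type in $\cK^*$, and also the same type in $K_\an^*$.

By Lemma~\ref{lem:hull}, $K_M$ is the definable closure of $\tau$ in $K_\an^*$. It is also the definable closure of $\tau'$, by Lemma~\ref{lem:acl}, since $\tau$ is algebraic over $K(\tau')$. So $\tau\mapsto\tau'$ extends to a permutation $\sigma$ of $K_M$ which is elementary in $K_\an^*$.

Let $A_0$ be the field of elements of $K_M$ which are algebraic over $K(\tau)$. Applying Lemma~\ref{lem:dense} to each coordinate, we see that $A_0$ is dense in $K_M$. By Lemma~\ref{lem:acl}, each element of $A_0$ has the form $h(\tau)$, with $h$ semialgebraic over $K$, and $\sigma$ sends it to $h(\tau')$. As $\tau$ and $\tau'$ have the same type in $\cK^*$, the restriction of $\sigma$ to $A_0$ is elementary in $\cK^*$. By Lemma~\ref{lem:auto}, so is $\sigma$.

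Hence $\sigma$ is an automorphism of the elementary extension of $\cK'$ with universe $K_M$, and it fixes $K$. It therefore preserves $L'^*\cap K_M$. But $\tau\in L'^*$, as $\Q_p\subseteq L'$, whereas $\tau'\notin L'^*$, as $\omega\notin L'$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compositum}]
Let $L$ be the smallest subfield definable in $(K,+,\cdot,X)$. For $i=1,2$, this structure is definable in the field $L_i$ (respectively, in $(L_i)_\an$). So $L_i\subseteq L$ by Theorem~\ref{thm:Pmin}, and hence $L_1L_2\subseteq L$. By Theorem~\ref{thm:semialg} (respectively, Theorem~\ref{thm:suban}), $X$ is semialgebraic (respectively, subanalytic) over $L$, and therefore also over $L_1L_2$.
\end{proof}

\section{Intermediate structures in elementary extensions}

Theorem~\ref{thm:semialg} passes at once to an elementary extension of $(K,\Q_p)$, as long as the added sets are definable over $K$. In this section we show that it fails for sets defined with other parameters. The transfer argument is the one used in \cite[Section 6]{AdE}.

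\begin{prop}\label{prop:counter}
Let $K\neq\Q_p$, let $(K',k')$ be a proper elementary extension of $(K,\Q_p)$, and let $\gamma\in v(K'^\times)$ be larger than every integer. Let $A_\gamma=\cO_{k'}+B(0,\gamma)$. Then $A_\gamma$ is not semialgebraic in $K'$, but $(K',+,\cdot,A_\gamma)$ defines no proper subfield. In particular, this structure is not $P$-minimal, and it is not interdefinable with any pair of fields.
\end{prop}
\begin{proof}
For the first statement we may assume that $(K',k')=(\bK,\bk)$. Choose $\omega\in K\setminus\Q_p$. As $\Q_p$ is closed in $K$, there is $n_0\in\N$ such that $v(\omega-c)\leq n_0$ for all $c\in\Q_p$, and hence for all $c\in\bk$. Choose $\varepsilon\in\bk$ such that both $v(\varepsilon)$ and $\gamma-v(\varepsilon)$ are larger than every integer. For $s\in\Z_p$ and $c\in\bk$ we have
\[
v(s+\varepsilon\omega-c)\leq v(\varepsilon)+n_0<\gamma.
\]
So $s\in A_\gamma$ and $s+\varepsilon\omega\notin A_\gamma$. Hence $\Z_p\subseteq\partial A_\gamma$, and by Lemma~\ref{lem:basic}(2) the set $A_\gamma$ is not semialgebraic.

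Suppose that an instance of some formula of $(K',+,\cdot,A_\gamma)$ defines a proper subfield. The existence of such a $\gamma$ and of such an instance is expressed by a sentence of $(K',k')$. So there is $n\in\Z$ such that $(K,+,\cdot,A_n)$ defines a proper subfield, where $A_n=\Z_p+B(0,n)$. But $A_n$ is a finite union of balls, so this structure is interdefinable with the field $K$, which defines no proper subfield. This is a contradiction.
\end{proof}

\end{document}
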